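# Note on a family of smoothable stable surfaces with exponentially large index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct degenerations of smooth canonically polarized surfaces whose stable limit has only Wahl singularities and has Cartier index exponential in $K^2$. A single singular point can have index exponential in $\sqrt{K^2}$. Thus, on the boundary of the moduli space of surfaces of general type, the Cartier index has no subexponential bound and the local indices have no polynomial bound. The surfaces are double covers of ruled surfaces obtained from isogenies of the Hesse pencil.

*2020 Mathematics Subject Classification:* 14J29, 14J10, 14J17, 14B07.

*Keywords:* stable surface, Wahl singularity, Cartier index, moduli space.

## 1. Introduction

Kollár and Shepherd-Barron [KSB88] compactified the moduli space of surfaces of general type by means of stable surfaces. By Alexeev's theorem [Ale94], the Cartier index of a stable surface is bounded in terms of $K^2$. How large this bound must be is a long-standing problem; see the introductions of [ES20] and [RU19].

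Most work on it concerns Wahl singularities $\frac1{n^2}(1,na-1)$. Such a point has index $n\le 2^\ell$, where $\ell$ is the number of curves in its minimal resolution. Lee [Lee99] proved $\ell\le 400(K^2)^4$ when the resolution is of general type. Rana and Urzúa [RU19] obtained $\ell\le 4K^2+1$ for non-rational surfaces with one singular point. Evans and Smith [ES20] obtained $\ell\le 4K^2+7$ for surfaces with $p_g>0$ and only Du Val and Wahl singularities.

The resulting bounds for the index are exponential, while the known smoothable examples are much smaller. In the degenerations of Horikawa surfaces of Lee and Park [LP11] the index is linear in $K^2$. Stern and Urzúa [SU16] tabulate examples with $K^2\le 4$ and note that no optimal bound is known. Degenerations of del Pezzo surfaces have unbounded index [HP10, UZ25], but they are not stable. To our knowledge it was open whether the index of a stable limit of smooth surfaces is polynomially bounded in $K^2$. We show that it is not.

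**Theorem 1.1.** *For every sufficiently large $v$ there are smoothable stable surfaces $X$ and $X'$, with $K_X^2=K_{X'}^2\le v$ and $p_g>0$, such that:*

1. *$X$ has only Wahl singularities, and its Cartier index is at least $e^{v/4000}$;*
2. *$X'$ has exactly two singular points, both Wahl singularities of index at least $e^{\sqrt v/40}$.*

We do not determine the exact rate of growth. Consider all smoothable stable surfaces with $K^2\le v$, $p_g>0$ and only Wahl singularities. They have $O(v)$ singular points, by the logarithmic Bogomolov–Miyaoka–Yau inequality (see [RU19, Section 1]) and Noether's inequality. By [ES20] and Theorem 1.1, the logarithm of their largest Cartier index therefore lies between $cv$ and $Cv^2$. The logarithm of their largest local index lies between $c\sqrt v$ and $Cv$.

Several tools come from earlier work. Smoothing a surface through the vanishing of $H^2$ of its tangent sheaf is the method of [Wah81, Man91, LP07, HP10]. Lifting such a smoothing to a branched cover appears in [Man01, LP11]. The P-resolutions of cyclic quotient singularities were classified in [Chr91, Ste91] and described torically in [Alt98]. The new ingredient is a ruled surface carrying a very long cyclic quotient singularity together with a polarization of small degree.

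Section 2 constructs this surface $Y$ from an isogeny of prime degree $N=2m+1$. Its polarization $H$ has $H^2$ and $K_Y\cdot H$ at most quadratic in $m$.

Section 3 shows that one singular point of $Y$ has a P-resolution whose indices include the first $m$ Pell numbers. Their least common multiple is exponential in $m^2$.

Section 4 contains a general result, Theorem 4.2, which turns P-resolutions of polarized ruled surfaces into smoothable stable surfaces. Section 5 deduces Theorem 1.1.

**Notation and conventions.** The ground field is $\mathbb C$. A *stable surface* is a projective surface $X$ with semi-log canonical singularities and ample canonical class. Its *Cartier index* is the least $k>0$ such that $kK_X$ is Cartier, and equals the least common multiple of the local indices. We call $X$ *smoothable* if it is the central fibre of a flat projective family over a disc with $\mathbb Q$-Cartier canonical divisor and smooth general fibre.

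A *T-singularity* is a Du Val singularity or a quotient
$$\{xy=z^{dn}\}/\mu_n,$$
where $d,n\ge1$ and $\mu_n$ acts with weights $(1,-1,a)$, $\gcd(a,n)=1$. We say that this quotient has *type $(d,n)$*. It has index $n$, and it is a *Wahl singularity* if $d=1$ and $n\ge 2$. It has the $\mathbb Q$-Gorenstein smoothing $\{xy=z^{dn}+t\}/\mu_n$.

A *P-resolution* of a normal surface $Y$ is a proper birational morphism $W\to Y$ such that $W$ has only T-singularities and $K_W$ is relatively ample. We write $[b_1,\dots,b_r]$ for the cyclic quotient singularity resolved by a chain of smooth rational curves of self-intersections $-b_1,\dots,-b_r$, and also for the corresponding Hirzebruch–Jung continued fraction.

## 2. The construction

Let $\mathcal E\to\mathbb P^1$ be the rational elliptic surface of the Hesse pencil $x^3+y^3+z^3=3txyz$, with a chosen zero section. Its canonical class is minus a fibre. It has four singular fibres, all of type $I_3$, over points $t_0,\dots,t_3$. Let $\mathcal E^\circ\subset\mathcal E$ be the complement of the eight fibre components that miss the zero section.

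Dividing by the fibrewise inversion gives a morphism $\mathcal E\to\mathbb F_2$ of degree $2$ over $\mathbb P^1$, which contracts exactly these eight curves. Its Stein factorization is the Weierstrass model, branched along the negative section and a trisection [Mir89, Lecture III].

Fix a prime $N=2m+1\ge5$. We proceed in three steps.

**Step 1.** Write the fibre over $t_0$ as $\Theta_0+\Theta_1+\Theta_2$, with $\Theta_0$ meeting the zero section. Choose a general point $y$ of the fibre of $\mathbb F_2$ over $t_0$. Its preimages are two points $y_\pm\in\Theta_0\cap\mathcal E^\circ$, exchanged by the inversion. Let $\widetilde{\mathcal E}$ be the blow-up of $\mathcal E$ at $y_\pm$.

The elementary transformation of $\mathbb F_2$ at $y$ is $\mathbb F_1$. We obtain a morphism $\widetilde{\mathcal E}\to\mathbb F_1$, with Stein factorization
$$\widetilde{\mathcal E}\longrightarrow V\xrightarrow{\ 2:1\ }\mathbb F_1 .$$
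The first map contracts the eight curves above and the strict transform of $\Theta_0$ to four points. The strict transform of $\Theta_0+\Theta_1+\Theta_2$ is an anticanonical divisor of $\widetilde{\mathcal E}$, so
$$K_V\sim0 .$$
Let $V^\circ\subset V$ be the complement of the four points. It is smooth over $\mathbb P^1$, and the blow-down gives a morphism $V^\circ\to\mathcal E^\circ$.

**Step 2.** For $t\ne t_i$ put $\Lambda_t=H_1(\mathcal E_t,\mathbb Z)$. The pairs $(t,\Lambda')$, where $\Lambda'\subset\Lambda_t$ is a sublattice of index $N$, form an unramified cover of degree $N+1$ of $\mathbb P^1\setminus\{t_0,\dots,t_3\}$.

For $t$ near $t_0$, let $\nu\in\Lambda_t$ be the primitive vanishing cycle. The sublattice $\mathbb Z\nu+N\Lambda_t$ is invariant under the local monodromy, so it defines a sheet of the cover over a punctured disc. Let $B$ be the smooth compactification of the connected component containing this sheet.

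The map $B\to\mathbb P^1$ has degree $\delta\le N+1$. It is unramified at the point $b_0$ that completes the sheet. Since it has at most four branch points, its ramification divisor $R$ satisfies
$$\deg R\le 4\delta. \tag{1}$$

**Step 3.** Over the points $(t,\Lambda')$ of $B$, the elliptic curves $\operatorname{Lie}(\mathcal E_t)/\Lambda'$ form a family $\mathcal E'$. It is an étale cover of degree $N$ of the pull-back of $\mathcal E$ to this open subset of $B$. Let $Z$ be the normalization of $V$ in the function field of $\mathcal E'$. The inversion of $\mathcal E'$ induces an involution $\iota$ of $Z$ over $\mathbb F_1$, and we put $Y=Z/\iota$. All the maps in the following diagram are finite:
$$
\begin{array}{ccc}
Z&\xrightarrow{\ N\delta:1\ }&V\\
{\scriptstyle\psi}\big\downarrow&&\big\downarrow\\
Y&\xrightarrow{\ N\delta:1\ }&\mathbb F_1 .
\end{array}
$$
The surface $Y$ is normal and projective, and the general fibre of $Y\to B$ is $\mathbb P^1$. Let $s$ and $f$ be the negative section and a fibre of $\mathbb F_1$. We define $H$ as the pull-back to $Y$ of the very ample class $s+2f$.

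**Lemma 2.1.** *If $g\colon Z\to B$ is the projection, then $K_Z\sim g^*R$.*

*Proof.* We first show that $\mathcal E'$ extends to a finite étale cover of the smooth surface $\mathcal E^\circ\times_{\mathbb P^1}B$. Each missing fibre is smooth and irreducible, and meets the zero section transversally. So the local monodromy of the cover around it can be computed on the zero section.

There the cover is the local system $\Lambda/\Lambda'$, of rank one over $\mathbb Z/N$. The local monodromies of $\Lambda$ are unipotent and $N$ is prime, so they act trivially on $\Lambda/\Lambda'$. The cover therefore extends.

Pulling it back along $V^\circ\to\mathcal E^\circ$, we see that the preimage of $V^\circ$ in $Z$ is étale over $V^\circ\times_{\mathbb P^1}B$. Since $V^\circ$ is smooth over $\mathbb P^1$ and $K_V\sim0$, the Hurwitz formula gives the claim on this preimage. Its complement in the normal surface $Z$ is finite. ∎

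**Proposition 2.2.** *The Cartier divisor $H$ is ample and base point free, and*
$$H^2=3N\delta,\qquad K_Y\cdot H\le4N\delta,\qquad H^1(Y,\mathcal O_Y(10H))=0 .$$

*Proof.* The first assertions hold because $Y\to\mathbb F_1$ is finite of degree $N\delta$ and $(s+2f)^2=3$.

The divisor $\psi^*H$ has degree $2N$ on a fibre of $g$. The Hurwitz formula for $\psi$, Lemma 2.1 and (1) give
$$2K_Y\cdot H\le K_Z\cdot\psi^*H=2N\deg R\le 8N\delta .$$

The pull-back of $f$ to $Z$ is numerically equivalent to $\delta$ fibres of $g$. By (1), the Cartier divisor $A=10\psi^*H-K_Z$ is numerically the sum of a nef divisor and the pull-back of the ample class $10s+16f$. Hence $A$ is ample.

On a normal complex projective surface the inverse of an ample line bundle has no $H^1$ [Mum67, Theorem 2]. By Serre duality, $H^1(Z,\mathcal O_Z(10\psi^*H))=0$. The vanishing on $Y$ follows because $\mathcal O_Y$ is a direct summand of $\psi_*\mathcal O_Z$. ∎

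**Proposition 2.3.** *The fibre of $Y$ over $b_0$ contains a cyclic quotient singularity $p$ of type*
$$[\,2,\ \underbrace{2,2,4,\ \dots,\ 2,2,4}_{m-1\text{ blocks}},\ 2,2,3\,]. \tag{2}$$

*Proof.* Identify a small disc $U$ around $t_0$ with a neighbourhood of $b_0$, and put $U^*=U\setminus\{t_0\}$. We have $\pi_1(\mathcal E_{U^*})=\Lambda\rtimes\langle\gamma\rangle$, where $\gamma$ is a loop in the zero section. The cover $\mathcal E'$ corresponds to the subgroup $(\mathbb Z\nu+N\Lambda)\rtimes\langle\gamma\rangle$. This is the preimage of the subgroup of index $N$ in $\pi_1(\mathcal E_U)=\Lambda/\mathbb Z\nu$.

So $\mathcal E'$ extends to the étale cover $\mathcal E'_U\to\mathcal E_U$ that unwinds the triangle $N$ times. Its central fibre is a cycle of $(-2)$-curves $\Theta'_i$, $i\in\mathbb Z/3N$, where $\Theta'_0$ meets the zero section.

The inversion sends $\Theta'_i$ to $\Theta'_{-i}$ and acts non-trivially on $\Theta'_0$. It changes the sign of a nowhere vanishing $2$-form on $\mathcal E'_U$. Hence it is a reflection at each of its fixed points.

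Let $\widetilde Z_U$ be the blow-up of $\mathcal E'_U$ at the $2N$ points over $y_\pm$. Two of these points lie on each $\Theta'_i$ with $3\mid i$, and none is fixed by $\iota$. On $\widetilde Z_U$ we have $(\Theta_i')^2=-4$ if $3\mid i$, and $(\Theta'_i)^2=-2$ otherwise. The Stein factorization of $\widetilde Z_U\to V_U$ is $Z_U$, so $\widetilde Z_U\to Z_U$ contracts exactly the cycle.

It follows that the smooth surface $\widetilde Z_U/\iota$ is a resolution of $Y_U$. Its exceptional curves are the images $C_0,\dots,C_{3m+1}$ of $\Theta'_0,\dots,\Theta'_{3m+1}$. They are components of a fibre of a ruling, hence smooth and rational.

The pull-back of $C_0$ is $\Theta'_0$. For $i>0$ the pull-back of $C_i$ is $\Theta'_i+\Theta'_{-i}$, and these two curves are disjoint unless $i=3m+1$, when they meet once. Therefore the $C_i$ form a chain, with
$$C_0^2=-2,\qquad C_i^2=(\Theta'_i)^2\quad(1\le i\le 3m),\qquad C_{3m+1}^2=-1 .$$
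Contracting $C_{3m+1}$ changes $C_{3m}^2$ from $-4$ to $-3$ and leaves the chain (2). ∎

## 3. The point $p$ has a P-resolution with Pell numbers as indices

We recall the toric description of a cyclic quotient singularity $\Delta/\Omega=[b_1,\dots,b_r]$ from [Ful93, Section 2.6]. It is given by a strictly convex cone $\sigma$ in a lattice of rank two. Write the dual continued fraction as
$$\Delta/(\Delta-\Omega)=[a_1,\dots,a_e].$$
The minimal generators $w_0,\dots,w_{e+1}$ of the semigroup of $\sigma^\vee$, taken in order, satisfy $w_{i-1}+w_{i+1}=a_iw_i$. Any two consecutive ones form a basis of the dual lattice.

The next lemma is the existence half of the classification in [Chr91, Ste91], in the form given in [Alt98]. We include a proof because we need the indices.

**Lemma 3.1.** *Let $n_1,\dots,n_e$ be positive integers with $n_1=n_e=1$, and put $n_0=n_{e+1}=0$. Suppose that*
$$n_{i-1}+n_{i+1}=(a_i-d_i)\,n_i\qquad(1\le i\le e)$$
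*with integers $d_i\ge0$. Then the singularity has a toric P-resolution whose torus fixed points correspond to the $i$ with $d_i>0$ and have type $(d_i,n_i)$.*

*Proof.* For $0\le i\le e$ define a lattice point $u_i$ by
$$\langle w_i,u_i\rangle=n_i,\qquad \langle w_{i+1},u_i\rangle=n_{i+1}.$$
Consecutive $n_i$ are coprime by the recursion, so $u_i$ is primitive. The points $u_0$ and $u_e$ generate the two rays of $\sigma$. In the coordinates $(w_{i+1},w_i)$ we have
$$u_{i-1}=(n_{i+1}+d_in_i,\ n_i),\qquad u_i=(n_{i+1},\ n_i). \tag{3}$$

Thus $u_{i-1}-u_i=d_in_i\epsilon_i$, where $\langle w_i,\epsilon_i\rangle=0$ and $\langle w_{i+1},\epsilon_i\rangle=1$. Since the $w_j$ are ordered in a strictly convex cone, $\langle w_j,\epsilon_i\rangle$ is positive for $j>i$ and negative for $j<i$. Summing the differences $u_{i-1}-u_i$, we find
$$\langle w_j,u_i\rangle\ge n_j\qquad\text{for all } i,j. \tag{4}$$
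For $1\le j\le e$, equality holds only if $u_i\in\{u_{j-1},u_j\}$.

By (4) all the $u_i$ lie in $\sigma$. The bases $(w_{i+1},w_i)$ have the same orientation, and $\det(u_{i-1},u_i)=d_in_i^2$ by (3). So the cones $\sigma_i=\langle u_{i-1},u_i\rangle$ with $d_i>0$ subdivide $\sigma$.

The linear function $w_j/n_j$ equals $1$ on the two generators of $\sigma_j$, and exceeds $1$ on all the other ray generators. This is the toric criterion for the canonical class to be relatively ample.

It remains to identify $\sigma_i$. Write $(c,n,d)=(n_{i+1},n_i,d_i)$ and use the coordinates of (3). With respect to the sublattice $\mathbb Z\oplus n\mathbb Z$, the semigroup of $\sigma_i^\vee$ is generated by
$$(1,-c/n),\qquad(-1,\,c/n+d),\qquad(0,1/n).$$
The corresponding monomials satisfy $xy=z^{dn}$. Returning to the full lattice divides this surface by $\mu_n$, acting with weights $(-c,c,1)$. Since $\gcd(c,n)=1$, the quotient has type $(d,n)$. ∎

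Define the Pell numbers by $P_0=0$, $P_1=1$ and $P_{j+1}=2P_j+P_{j-1}$. For $j\ge1$ put $Q_j=P_j+P_{j-1}=P_{j+1}-P_j$. With $\alpha=1+\sqrt2$ we have $\alpha^j=Q_j+P_j\sqrt2$.

**Proposition 3.2.** *The singularity $p\in Y$ has a P-resolution containing Wahl singularities of indices $P_2,\dots,P_{m-1}$ and $Q_m$.*

*Proof.* We compute the dual of (2) with Riemenschneider's point diagram [Rie74]. Its $i$-th row has $b_i-1$ dots and starts below the last dot of the preceding row, and its $j$-th column has $a_j-1$ dots.

For (2) the rows have lengths $1$, then $1,1,3$ repeated $m-1$ times, then $1,1,2$. The columns have alternately $4$ dots and $1$ dot. So $e=2m$ and
$$(a_1,\dots,a_{2m})=(5,2,5,2,\dots,5,2).$$

For $1\le j\le m$ set
$$(n_j,\ n_{2m+1-j})=\begin{cases}(P_j,Q_j)& j\text{ odd},\\ (Q_j,P_j)& j\text{ even}.\end{cases}$$
Then $n_1=n_{2m}=1$. The numbers $P_j$ occupy the odd positions, where $a_i=5$. The numbers $Q_j$ occupy the even positions, where $a_i=2$. The Pell recursion gives the following table.

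| $n_i$ | $n_{i-1}+n_{i+1}$ | $a_i$ | $d_i$ |
|---|---|---|---|
| $P_1$ | $0+Q_2=3P_1$ | $5$ | $2$ |
| $P_j$, $\ 1<j<m$ | $Q_{j-1}+Q_{j+1}=4P_j$ | $5$ | $1$ |
| $P_m$ | $Q_{m-1}+Q_m=2P_m$ | $5$ | $3$ |
| $Q_j$, $\ 1\le j<m$ | $P_{j-1}+P_{j+1}=2Q_j$ | $2$ | $0$ |
| $Q_m$ | $P_{m-1}+P_m=Q_m$ | $2$ | $1$ |

Lemma 3.1 applies, and the rows with $d_i=1$ give the Wahl singularities. ∎

For example, when $m=2$ the P-resolution is $[2]-2-[2,5]-1-[3,2,3]$, where the bracketed chains are contracted. Blowing down the $(-1)$-curve gives back $[2,2,2,4,2,2,3]$.

The following estimate is due to Matiyasevich and Guy [MG86] for the Fibonacci numbers; see [KiMa89] for Lucas sequences.

**Lemma 3.3.** *As $m\to\infty$,*
$$\log\operatorname{lcm}(P_1,\dots,P_m)=\frac{3\log\alpha}{\pi^2}\,m^2+O(m\log m).$$

*Proof.* A positive integer $k$ divides $P_j$ if and only if $\alpha^j$ is a unit of the ring $\mathbb Z[k\sqrt2]$. So the $j$ with this property are the multiples of some integer $z(k)$.

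Let $\lambda_d$ be the sum of $\log\ell$ over the prime powers $\ell^r$ with $z(\ell^r)=d$. Then
$$\log P_j=\sum_{d\mid j}\lambda_d,\qquad \log\operatorname{lcm}(P_1,\dots,P_m)=\sum_{d\le m}\lambda_d .$$
Since $\log P_j=j\log\alpha+O(1)$, Möbius inversion gives $\lambda_d=\varphi(d)\log\alpha+O(\tau(d))$, where $\varphi$ is Euler's function and $\tau$ counts divisors. Now use $\sum_{d\le m}\varphi(d)=3m^2/\pi^2+O(m\log m)$ and $\sum_{d\le m}\tau(d)=O(m\log m)$. ∎

## 4. Deformations of double covers of singular ruled surfaces

In this section $Y$ is any normal projective surface with a morphism onto a smooth curve whose general fibre is $\mathbb P^1$. We fix a P-resolution $\mu\colon W\to Y$, with singular points $p_1,\dots,p_k$. The surface $W$ is projective because $K_W$ is $\mu$-ample.

**Lemma 4.1.** *We have $R^1\mu_*\mathcal O_W=0$ and $H^2(W,\mathcal O_W)=H^2(W,T_W)=0$.*

*Proof.* Let $h\colon Y\to B$ be the fibration, and let $\rho\colon\widetilde W\to Y$ be a resolution that factors through $W$. Since $h\rho$ is a ruling of a smooth surface, $R^1(h\rho)_*\mathcal O_{\widetilde W}=0$. Also $R^2h_*\mathcal O_Y=0$.

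The Leray spectral sequence gives $h_*R^1\rho_*\mathcal O_{\widetilde W}=0$. The sheaf $R^1\rho_*\mathcal O_{\widetilde W}$ has finite support, so it vanishes. Hence its subsheaf $R^1\mu_*\mathcal O_W$ vanishes too.

By Serre duality, the two groups in the statement are dual to $H^0(W,\omega_W)$ and $\operatorname{Hom}(T_W,\omega_W)$. A general fibre $F$ lies in the smooth locus of $W$, and
$$T_W|_F\cong\mathcal O(2)\oplus\mathcal O,\qquad \omega_W|_F\cong\mathcal O(-2).$$
An element of either group therefore vanishes on the general fibre. It is zero because $\omega_W$ is torsion free. ∎

**Theorem 4.2.** *Let $H$ be an ample and base point free Cartier divisor on $Y$ with $H^1(Y,\mathcal O_Y(10H))=0$. Then there is a $\mathbb Q$-Gorenstein family of stable surfaces $X_t$, for $t$ in a polydisc around $0\in\mathbb C^k$, with the following properties.*

1. *The singular locus of $X_t$ consists of two copies of the singularity $(W,p_i)$ for each $i$ with $t_i=0$.*
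2. *We have*
$$2H^2\le K_{X_t}^2\le\frac{2\,(K_Y\cdot H+5H^2)^2}{H^2}.$$

*In particular every $X_t$ is smoothable.*

*Proof.* We also write $H$ for $\mu^*H$.

*Ampleness.* The surface $W$ is klt. By the cone theorem [KM98, Theorem 3.7], its cone of curves is generated by its $K_W$-nonnegative part and by curves $C$ with $0<-K_W\cdot C\le4$. Such a curve is not contracted by $\mu$, so $H\cdot C\ge1$. Hence $K_W+4H$ is nef. Since $K_W+rH$ is ample for $r\gg0$, the divisor $K_W+5H$ is ample.

*The central fibre.* A general curve $D\in|10H|$ is smooth and avoids the points $p_i$. Let $X_0\to W$ be the double cover defined by $D\sim2\cdot5H$. It is étale over each $p_i$ and smooth elsewhere. Its canonical class is the pull-back of $K_W+5H$. So $X_0$ is stable and
$$K_{X_0}^2=2(K_W+5H)^2 .$$
The lower bound in assertion 2 follows from the nefness of $K_W+4H$. The upper bound is the Hodge index theorem, since $K_W\cdot H=K_Y\cdot H$.

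*Deforming $W$.* If a normal projective surface satisfies $H^2(T)=0$, the map from its deformation space to the product of the deformation spaces of its singular points is smooth. See [Wah81, Proposition 6.4], [Man91], or the proof of [HP10, Proposition 3.1].

Choose a one-parameter $\mathbb Q$-Gorenstein smoothing of each $p_i$, with parameter $t_i$. By Lemma 4.1 there is a proper flat family $\pi\colon\mathcal W\to T$ over a polydisc in $\mathbb C^k$ which has central fibre $W$ and induces these smoothings. The divisor $K_{\mathcal W/T}$ is $\mathbb Q$-Cartier. From now on we shrink $T$ as needed. The singular points of $W_t$ are then the $p_i$ with $t_i=0$.

*Deforming the cover.* As $H^2(W,\mathcal O_W)=0$, cohomology and base change show that $R^2\pi_*\mathcal O_{\mathcal W}=0$ and that $(R^1\pi_*\mathcal O_{\mathcal W})_0\to H^1(W,\mathcal O_W)$ is onto. Moreover $(R^2\pi_*\mathbb Z)_0=H^2(W,\mathbb Z)$. Comparing the exponential sequences of $\mathcal W$ and $W$, we see that $\mathcal O_W(5H)$ extends to a line bundle $\mathcal L$ on $\mathcal W$.

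By Lemma 4.1,
$$H^1(W,\mathcal O_W(10H))=H^1(Y,\mathcal O_Y(10H))=0.$$
So the equation of $D$ extends to a section of $\mathcal L^{2}$. Its zero divisor is smooth over $T$ and avoids the singular points of the fibres.

Let $\mathcal X\to\mathcal W$ be the corresponding double cover. It is flat over $T$ and satisfies assertion 1. Its relative canonical class is the pull-back of $K_{\mathcal W/T}+\mathcal L$. This class is $\mathbb Q$-Cartier and ample on $X_0$. It is therefore relatively ample, and its self-intersection on the fibres is constant.

Finally, the restriction of $\mathcal X$ to a general small disc through $t$ is a smoothing of $X_t$. ∎

## 5. The boundary of the moduli space

**Proposition 5.1.** *For every prime $N=2m+1\ge5$ there are smoothable stable surfaces $X_N$ and $X'_N$ with $p_g>0$ and*
$$K_{X_N}^2=K_{X'_N}^2\le241\,N(N+1),$$
*such that:*

1. *$X_N$ has only Wahl singularities, and its Cartier index is divisible by $\operatorname{lcm}(P_1,\dots,P_{m-1})$;*
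2. *$X'_N$ has exactly two singular points, both Wahl singularities of index $Q_m$.*

*Proof.* Take the pair $(Y,H)$ of Section 2. Over $p$, take the P-resolution of Proposition 3.2. Over every other singular point of $Y$, take the minimal resolution and contract its exceptional $(-2)$-curves. This leaves only Du Val points there and makes the canonical class relatively ample. Together these modifications give a P-resolution $W\to Y$.

By Proposition 2.2, Theorem 4.2 applies, and the surfaces $X_t$ satisfy
$$6N\delta\le K_{X_t}^2\le\frac{2\,(19N\delta)^2}{3N\delta}\le241\,N(N+1).$$
In particular $K_{X_t}^2\ge30$. The Bogomolov–Miyaoka–Yau inequality gives $\chi\ge4$ for the smooth fibres. So $p_g>0$ for them, and by semicontinuity for all the fibres.

For $X_N$, choose $t$ with $t_i=0$ exactly when $p_i$ is a Wahl singularity. For $X'_N$, choose $t$ with $t_i=0$ only for the Wahl singularity of index $Q_m$. ∎

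*Proof of Theorem 1.1.* Let $N=2m+1$ be the largest prime with $241N(N+1)\le v$. By the prime number theorem, $m^2\sim v/964$ as $v\to\infty$. Put $X=X_N$ and $X'=X'_N$.

By Lemma 3.3, the logarithm of the Cartier index of $X$ is at least
$$\Bigl(\frac{3\log(1+\sqrt2)}{964\,\pi^2}+o(1)\Bigr)v .$$
The constant is $0.000277\ldots$, which exceeds $1/4000$. For $X'$ we have
$$\log Q_m=\Bigl(\frac{\log(1+\sqrt2)}{\sqrt{964}}+o(1)\Bigr)\sqrt v .$$
The constant is $0.0283\ldots$, which exceeds $1/40$. ∎

**Corollary 5.2.** *The degrees needed to generate the canonical ring of a smoothable stable surface are not bounded by any polynomial in $K^2$.*

*Proof.* Let $x$ be a singular point of $X'$. Some pluricanonical divisor avoids $x$, because $K_{X'}$ is ample. So any system of homogeneous generators of $\bigoplus_rH^0(X',\mathcal O_{X'}(rK_{X'}))$ contains an element whose divisor avoids $x$. If this element has degree $r$, then $rK_{X'}$ is Cartier at $x$. Hence $r\ge e^{\sqrt v/40}$. ∎
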